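\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\numberwithin{equation}{section}
\setcounter{tocdepth}{1}
\title[The prime geodesic theorem]{The prime geodesic theorem with error term $o(X^{2/3})$}
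\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the group $\PSL_2(\Z)$ we prove the prime geodesic theorem with error term $O(X^{2/3}(\log X)^{-1/30})$. The proof uses the recently established Riemann hypothesis for Dirichlet $L$-functions, from which the known arguments give $O(X^{2/3+\eps})$. To go below $X^{2/3}$ we compare the geometric sides of the Selberg and Kuznetsov trace formulas by a Fourier transform, one dyadic range of moduli at a time, and we bring in the vertical Sato--Tate law for Kloosterman sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} This paper is about the error term in the count of closed geodesics on the modular surface. A hyperbolic conjugacy class $P$ of $\PSL_2(\Z)$ is a power of a unique primitive class $P_0$. Writing $\mathrm NP$ for its norm, one sets
$$\Psi(X)=\sum_{\mathrm NP\le X}\log \mathrm NP_0 = X+E(X).$$
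The Selberg zeta function of this group satisfies the analog of the Riemann hypothesis, and it is conjectured that $E(X)\ll X^{1/2+\eps}$. However, its zeros are so dense that their location gives only the exponent $\frac34$. Iwaniec \cite{Iw} was the first to do better, reaching $\frac{35}{48}+\eps$ by means of the Kuznetsov trace formula. This was lowered to $\frac7{10}+\eps$ by Luo and Sarnak \cite{LS}, to $\frac{71}{102}+\eps$ by Cai \cite{Cai}, and to $\frac{25}{36}+\eps$ by Soundararajan and Young \cite{SY}; see also \cite{BF}.

The exponent $\frac23$ has a special place in this story. Iwaniec remarked that the Lindel\"of hypothesis for quadratic Dirichlet $L$-functions would give
\begin{equation}\label{old}
E(X)\ll X^{2/3+\eps},
\end{equation}
and a proof of this implication is contained in \cite{SY}. Since November 2026 we have the Riemann hypothesis for all Dirichlet $L$-functions, proved by Alp\"oge with Claude and verified in Lean \cite{AC,Ba}, so \eqref{old} is now a theorem. It is also the natural limit of those arguments. At the size $X^{2/3}$ three different square-root estimates give the same answer: the Riemann hypothesis for the Selberg zeta function, the Riemann hypothesis for Dirichlet $L$-functions, and Weil's bound for Kloosterman sums. The route to smaller exponents proposed in \cite{Iw} goes through a twisted form of the Linnik--Selberg conjecture on sums of Kloosterman sums, which remains open.

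\subsection{} I will show that the error term is nevertheless of smaller order than $X^{2/3}$. Let
$$\beta=1-\frac{8}{3\pi}=0.1511\ldots,\qquad \kappa=\frac{\beta}{2}-\frac1{24}=0.0339\ldots>\frac1{30}.$$

\begin{theorem*}[``Prime geodesic theorem'' \ref{main}]
For every $\eps>0$ and $X\ge 2$ we have:
$$\Psi(X)=X+O_\eps\left(X^{2/3}(\log X)^{-\kappa+\eps}\right).$$
\end{theorem*}

By a well-known dictionary \cite{Sa}, this is also a statement about indefinite binary quadratic forms. For a positive non-square discriminant $d$, let $h(d)$ be the number of proper classes of primitive forms of discriminant $d$, and let $\epsilon_d=\frac12(t+u\sqrt d)$, where $(t,u)$ is the fundamental solution of $t^2-du^2=4$.

\begin{corollary*}[``Class numbers'' \ref{classnumbers}]
For $x\ge 2$ we have:
$$\sum_{\epsilon_d\le x}h(d)=\li(x^2)+O\left(x^{4/3}(\log x)^{-31/30}\right).$$
\end{corollary*}

\subsection{} Here is how the proof is arranged. The classes of trace $n$ are counted by the value at $s=1$ of a Dirichlet series $\sum_q\nu_q(n)q^{-s}$, and the traces run up to $N\approx\sqrt X$. As a function of $n$, the coefficient $\nu_q(n)$ is the Fourier transform of the Kloosterman sum $h\mapsto S(h^2,1;q)$. This relation between the two trace formulas goes back to Kuznetsov and Bykovski\u\i{} \cite{Ku1,By}, and is recalled in section \ref{sec:comparison}.

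Let $R(Q)$ be the contribution to the error term of the moduli $q\asymp Q$. If we smooth the sum over $n$ at a scale $U$, then $R(Q)$ is replaced by a sum $\Sigma(Q,U)$ of Kloosterman sums. The critical case is $Q\approx U\approx N^{2/3}$, and there, with $\LL=\log N$, I prove:
\begin{align}
R(Q)-\Sigma(Q,U)&\ll UQ^{-1/2}\LL^{1/4+\eps}, \label{first}\\
\Sigma(Q,U)&\ll N(QU)^{-1/2}, \label{second}\\
\Sigma(Q,U)&\ll Q^{1/2}\LL^{-\beta+\eps}\log(2Q/U). \label{third}
\end{align}
The first estimate (section \ref{sec:Selberg}) adapts Soundararajan's method for moments \cite{So} to the thin family of discriminants $n^2-4$, with $n$ in a short interval. The second (section \ref{sec:Kuznetsov}) comes from the Kuznetsov formula and the spectral large sieve, and it is important that it loses no logarithm. The third rests on an idea of Hooley \cite{Ho}, developed by Fouvry and Michel \cite{FM}: on average over the modulus, Kloosterman sums are smaller than the square root of the modulus. Appendix \ref{app:absolute} proves the uniform version that I need, following the treatment of Kowalski and Soundararajan \cite{KS}. For recent work on this average see \cite{Xi}; the logarithmic factor in Kuznetsov's bound for untwisted sums of Kloosterman sums has been improved in \cite{Log}.

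The plan of treating a smoothed count spectrally, and of removing the smoothing with Dirichlet $L$-functions, is that of \cite{SY}. The difference is that here the smoothing is chosen \emph{after} the size of the modulus has been fixed, which leaves only \eqref{first}--\eqref{third} to be balanced, and that each of these is controlled up to its power of $\LL$. The balance is carried out in section \ref{sec:error}. It produces a saving because $\beta>\frac1{12}$.

\subsection{} Let me be clear about the limits of the result. The saving is a small power of a logarithm; I do not obtain any exponent below $\frac23$. For that, the argument would need a power saving over Weil's bound in sums such as $\sum_{q\asymp Q}S(1,1;q)e(N/q)$ with $Q=N^{2/3}$, whereas \eqref{third} takes no account of signs.

The Riemann hypothesis for Dirichlet $L$-functions is used only for real characters, and only through inequality \eqref{sound}. A reader who prefers to do so may regard it as a hypothesis of the theorem. Finally, a preprint of Kaneko \cite{Kan} announced the exponent $\frac23+\eps$ unconditionally and $\frac58+\eps$ under the Lindel\"of hypothesis. The latter would now supersede the theorem above. I know of no confirmed version of these claims, and I have taken \eqref{old} as the established bound.

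\subsection{Notation} The following conventions are in force throughout.

\begin{itemize}
\item $e(x)=e^{2\pi ix}$, and $S(a,b;q)=\sum_{y\bar y\equiv1\ (q)}e((ay+b\bar y)/q)$. The letter $p$ denotes a prime, and $\tau$ the divisor function. We use Weil's bound in the form $|S(a,1;q)|\le\tau(q)q^{1/2}$, valid for all integers $a$ and all $q\ge1$.

\item $N$ is a large real number, and $\LL=\log N$. The letters $Q$, $H$ and $K$, when they index a sum, run over $1,2,4,8,\dots$

\item Implied constants may depend on $\eps$ and on the fixed cutoff functions. Any other dependence is indicated.

\item $\hat w(\xi)=\int w(u)e(-u\xi)\,du$ is the Fourier transform, and $\tilde V(s)=\int_0^\infty V(u)u^{s-1}du$ is the Mellin transform.

\item We use the classical bounds, for real $t\neq0$ and $\sigma\ge1$:
\begin{equation}\label{zeta}
\zeta(\sigma+it)\ll \frac1{|t|}+\log(2+|t|),\qquad \frac1{\zeta(1+it)}\ll\min\left(|t|,\log(2+|t|)\right).
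\end{equation}
\end{itemize}

\section{Comparison of the geometric sides.}\label{sec:comparison}

\subsection{Zagier's series} For an integer $n\ge3$ we write $n^2-4=D\ell^2$, where $D>1$ is a fundamental discriminant, and we let $\chi_D$ be the primitive quadratic character of conductor $D$. Let $\rho_q(n)$ be the number of $x$ modulo $2q$ with $x^2\equiv n^2-4\pmod{4q}$. We have \cite[Proposition 3]{Za}:
\begin{equation}\label{Zagier}
\begin{split}
L(s,n^2-4)&:=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(n)}{q^s}\\
&\phantom{:}=L(s,\chi_D)\sum_{d\mid\ell}\frac{\mu(d)\chi_D(d)}{d^s}\sum_{a\mid \ell/d}a^{1-2s}.
\end{split}
\end{equation}
In particular, this function is entire, and on the line $\Re s=\frac12$:
\begin{equation}\label{conductor}
|L(s,n^2-4)|\le\tau(\ell)^2|L(s,\chi_D)|.
\end{equation}

The values $L(1,n^2-4)$ are positive, and they count closed geodesics by the formula of Kuznetsov and Bykovski\u\i{} \cite[Proposition 2.2]{SY}:
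\begin{equation}\label{KB}
\Psi(X)=2\sum_{3\le n\le X^{1/2}+X^{-1/2}}\sqrt{n^2-4}\,L(1,n^2-4).
\end{equation}

\subsection{Fourier transform} We set
\begin{equation}\label{nu}
\nu_q(n)=\frac1q\sum_{h\bmod q}S(h^2,1;q)\,e\left(\frac{hn}q\right),\qquad Z_n(s)=\frac{L(s,n^2-4)}{\zeta(2s)}.
\end{equation}
The function $Z_n$ is holomorphic, and of polynomial growth, in $\Re s\ge\frac12$. The following is known, cf.\ \cite[\S2]{SY}; we include the short proof.

\begin{lemma}\label{matching}
For $\Re s>2$ we have $Z_n(s)=\sum_{q\ge1}\nu_q(n)q^{-s}$.
\end{lemma}

\begin{proof}
The substitution $x=2y+n$ shows that $\rho_q(n)$ counts the $y$ modulo $q$ with $y^2+ny+1\equiv0$, that is, the units $y$ with $y+\bar y+n\equiv0$. Hence
$$\rho_q(n)=\frac1q\sum_{h\bmod q}S(h,h;q)\,e\left(\frac{hn}q\right).$$
Selberg's identity $S(h,h;q)=\sum_{d\mid(h,q)}d\,S(h^2/d^2,1;q/d)$ turns this into $\rho_q(n)=\sum_{d\mid q}\nu_{q/d}(n)$. The claim follows from \eqref{Zagier}.
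\end{proof}

\subsection{Dyadic ranges of moduli} Fix a smooth function $V_0$ on $[0,\infty)$ which is equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $V(u)=V_0(u)-V_0(2u)$ is supported in $[\frac12,2]$, and $\sum_{Q\le 2^j}V(q/Q)=V_0(q/2^j)$ for $q\ge1$. Mellin inversion and a shift of the contour give:
\begin{equation}\label{Mellin}
\sum_q\frac{\nu_q(n)}qV\left(\frac qQ\right)=\frac1{2\pi i}\int_{\Re s=1/2}Z_n(s)\tilde V(s-1)Q^{s-1}ds.
\end{equation}
With $V_0$ in place of $V$ the same shift crosses a pole at $s=1$, and the sum is equal to $Z_n(1)+O_n(Q^{-1/2})$. Thus, the sum of \eqref{Mellin} over all $Q$ is $Z_n(1)$.

Since $S(0,1;q)=\mu(q)$, the mean value of $\nu_q$ is $\mu(q)/q$. We therefore define
$$R(Q)=\sum_q\frac1qV\left(\frac qQ\right)\Biggl(\,\sum_{N/2<n\le N}\nu_q(n)-\frac{\mu(q)}q\cdot\frac N2\Biggr),$$
and we obtain:
\begin{equation}\label{decomposition}
\sum_{N/2<n\le N}L(1,n^2-4)=\frac N2+\zeta(2)\sum_QR(Q).
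\end{equation}

\begin{lemma}\label{small}
For $Q\le N$ we have $R(Q)\ll Q^{1/2}\LL^2$.
\end{lemma}

\begin{proof}
Insert \eqref{nu} and sum the geometric series in $n$. The term $h=0$ cancels the mean value up to $O(1/q)$. By Weil's bound the other terms contribute $O(\tau(q)q^{1/2}\log 2q)$. Now divide by $q$ and sum over $q\le 2Q$.
\end{proof}

\subsection{Poisson summation} Fix a smooth, even, nonnegative function $\omega$, supported in $[-1,1]$, with integral $1$. For $1\le U\le N/4$ let $w_U$ be the convolution of the characteristic function of $(N/2,N]$ with $U^{-1}\omega(\cdot/U)$. We define $\Sigma(Q,U)$ by the same formula as $R(Q)$, with the sum over $n$ replaced by $\sum_nw_U(n)\nu_q(n)$.

\begin{lemma}\label{Poisson}
We have:
\begin{multline}\label{dual}
\Sigma(Q,U)=\frac1\pi\sum_{h\ge1}\frac1h\sum_q\frac{S(h^2,1;q)}q\,V\left(\frac qQ\right)\hat\omega\left(\frac{Uh}q\right)\\
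\times\left(\sin\frac{2\pi Nh}q-\sin\frac{\pi Nh}q\right).
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{nu} and Poisson summation,
$$\sum_nw_U(n)\nu_q(n)=\frac1q\sum_{h\in\Z}S(h^2,1;q)\,\hat w_U\left(\frac hq\right).$$
The term $h=0$ is $\mu(q)N/2q$. For the others we combine $h$ with $-h$, using
$$\hat w_U(\xi)+\hat w_U(-\xi)=\hat\omega(U\xi)\,\frac{\sin2\pi N\xi-\sin\pi N\xi}{\pi\xi}.\qedhere$$
\end{proof}

\section{The Selberg side.}\label{sec:Selberg}

\subsection{} In this section $I$ denotes a set of at least $N^{3/5}$ consecutive integers in $[3,2N]$, and $\Av$ denotes the average over $n\in I$. Our goal is:

\begin{proposition}\label{moment}
For all real $t$ we have:
$$\Av\left|Z_n(\tfrac12+it)\right|\ll\LL^{1/4+\eps}(1+|t|)^2.$$
\end{proposition}

For $|t|>N$ this follows from \eqref{zeta}, \eqref{conductor} and the convexity bound, and $Z_n(\frac12)=0$. So we fix $t$ with $0<|t|\le N$, and we set
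$$B=|t|^{-1}+\log(2+|t|)\ge1.$$
By \eqref{zeta} we have, for every $y\ge2$:
\begin{equation}\label{cosines}
\sum_{p\le y}\frac{\cos(2t\log p)}p=\log\left|\zeta\left(1+\frac1{\log y}+2it\right)\right|+O(1)\le\log B+O(1).
\end{equation}

\subsection{Reduction to sums over primes} We use the following theorem \cite{AC}, \cite[Theorem 1.1]{Ba}: \emph{for every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ with $0<\Re s<1$ lie on the line $\Re s=\frac12$.} It implies Soundararajan's inequality: for all $x\ge2$,
\begin{multline}\label{sound}
\log\left|L(\tfrac12+it,\chi_D)\right|\le\Re\sum_{p^j\le x}\frac{\chi_D(p)^j}{j\,p^{\,j(1/2+1/\log x+it)}}\,\frac{\log(x/p^j)}{\log x}\\
+\frac{\log\left(D(2+|t|)\right)}{\log x}+O(1).
\end{multline}
This is the main Proposition of \cite{So} with $\lambda=1$, in its version for Dirichlet $L$-functions; see \cite[Theorem 2.1]{Ch} or \cite[\S2]{Mu}.

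For odd $p$ let $X_p(n)$ be the Legendre symbol $\bigl(\frac{n^2-4}p\bigr)$, and let
$$P_x(n)=\sum_{2<p\le x}\frac{\cos(t\log p)}{p^{1/2+1/\log x}}\,\frac{\log(x/p)}{\log x}\,X_p(n).$$
We compare the right hand side of \eqref{sound} with $P_x(n)$.
\begin{itemize}
\item The terms with $j\ge3$ or $p=2$ contribute $O(1)$.

\item In the terms with $j=2$ the factor $p^{-2/\log x}\log(x/p^2)/\log x$ can be replaced by $1$ at a cost of $O(1)$. Moreover, $\chi_D(p)^2=1$ unless $p\mid D$, and $\sum_{p\mid D}1/p\le\log\log\LL+O(1)$. By \eqref{cosines}, these terms contribute at most $\frac12\log(B\log\LL)+O(1)$.

\item In the terms with $j=1$ and $p$ odd we have $\chi_D(p)=X_p(n)$ unless $p\mid\ell$. The number of such primes is at most $2\log\tau(\ell)$.
\end{itemize}
Also, $D(2+|t|)\le N^4$. Hence there is an absolute constant $C$ such that, if we define $Y(n)\in[-\infty,\infty)$ by
\begin{equation}\label{defY}
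\left|L(\tfrac12+it,\chi_D)\right|=C\,\tau(\ell)^2(B\log\LL)^{1/2}e^{Y(n)},
\end{equation}
then
\begin{equation}\label{Ybound}
Y(n)\le P_x(n)+\frac{4\LL}{\log x}\qquad\mbox{for all }n\in I\mbox{ and }x\ge2.
\end{equation}

\subsection{Moments of sums over primes}

\begin{lemma}\label{primesums}
Let $P(n)=\sum_{2<p\le y}a_pX_p(n)$ with real coefficients $|a_p|\le p^{-1/2}$, and let $\sigma^2=\sum a_p^2$. If $k$ is a positive even integer with $y^{2k}\le N^{1/2}$, then for every $r>0$:
$$\Av P(n)^k\le2+\frac{k!}{r^k}\exp\left(r+\frac{r^2\sigma^2}2\right).$$
\end{lemma}

\begin{proof}
Let $\mathbf X_p$ be independent random variables, with $\mathbf X_p$ distributed as $X_p(n)$ for $n$ uniform modulo $p$, and let $\mathbf P=\sum a_p\mathbf X_p$. The expansion of $P(n)^k$ has at most $y^k$ monomials. Each of them is bounded by $1$ and has a period at most $y^k$. Its average over $I$ therefore differs from its average over a period by at most $2y^k/\#I$. By the Chinese remainder theorem, $\Av P(n)^k\le\EE\,\mathbf P^k+2$.

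The variable $\mathbf X_p$ takes values in $[-1,1]$ and has mean $-1/p$. By Hoeffding's lemma,
$$\EE\exp(\pm ra_p\mathbf X_p)\le\exp\left(\frac{r|a_p|}p+\frac{r^2a_p^2}2\right).$$
Since $\sum_{p>2}p^{-3/2}<1$, we get $\EE\cosh(r\mathbf P)\le\exp(r+r^2\sigma^2/2)$. Finally, $u^k\le k!\cosh u$ for all real $u$.
\end{proof}

\subsection{Large values}

\begin{lemma}\label{exponential}
Let $0<\eps<\frac1{20}$ and $r=\frac{1+2\eps}{1-2\eps}$. Then $\Av e^{(1+\eps)Y(n)}\ll(\LL B)^{r^2/4}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large in terms of $\eps$. Let $v\ge v_0:=\frac14\log\LL$. We will show that the proportion $\delta(v)$ of $n\in I$ with $Y(n)>v$ satisfies
\begin{equation}\label{tail}
\delta(v)\ll v^{1/2}e^{-(1+2\eps)v}(\LL B)^{r^2/4}.
\end{equation}
This suffices, because $r^2>1+\eps$ and
$$\Av e^{(1+\eps)Y(n)}\le\LL^{(1+\eps)/4}+(1+\eps)\int_{v_0}^\infty e^{(1+\eps)v}\delta(v)\,dv.$$

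Let $x=N^{4/(\eps v)}$, so that $x\le N$. If $x<2$ then $v>4\LL/\log2$, and \eqref{Ybound}, applied with $2$ in place of $x$, gives $\delta(v)=0$. So let $x\ge2$, put $z=x^{1/\log\LL}$, and write $P_x=P'+P''$, where $P'$ contains the primes $p\le z$ and $P''$ the others. Since $4\LL/\log x=\eps v$, the inequality $Y(n)>v$ implies:
$$P''(n)>\eps v\qquad\mbox{or}\qquad P'(n)>(1-2\eps)v.$$

For $P''$ we have $\sigma^2\le\sum_{z<p\le x}1/p\le\log\log\LL+O(1)$. We apply Lemma \ref{primesums} with $k=2\lfloor\eps v/32\rfloor$, which satisfies $x^{2k}\le N^{1/2}$, and with the parameter $r''=e^{64/\eps}$. As $k!\le(\eps v)^k$ and $\eps v\ge r''$, the proportion of $n$ with $P''(n)>\eps v$ is
$$\ll(r'')^{-k}(\log\LL)^{O(1)}\ll e^{-4v}(\log\LL)^{O(1)}\ll e^{-3v}.$$

For $P'$ we have, by \eqref{cosines},
$$\sigma^2\le\sum_{p\le N}\frac{\cos^2(t\log p)}p\le\frac12\log(\LL B)+O(1).$$
We apply Lemma \ref{primesums} with the parameter $r$, and with $k$ the least even integer $\ge(1+2\eps)v$. This is allowed, because $z^{2k}=N^{8k/(\eps v\log\LL)}\le N^{1/2}$ for large $N$. The proportion of $n$ with $P'(n)>(1-2\eps)v$ is therefore
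$$\ll\frac1{((1-2\eps)v)^k}+\frac{k!}{((1+2\eps)v)^k}(\LL B)^{r^2/4}.$$
By Stirling's formula this is bounded by the right hand side of \eqref{tail}.
\end{proof}

\subsection{The first moment} There remains to control the factor $\tau(\ell)$.

\begin{lemma}\label{squares}
For every $A>0$ we have $\Av\tau(\ell)^A\ll_A1$.
\end{lemma}

\begin{proof}
Let $a^2$ and $b^2$ be the largest squares dividing $n-2$ and $n+2$. As $\gcd(n-2,n+2)$ divides $4$, we have $\ell\mid2ab$. Hence $\tau(\ell)^A\ll_Aa^{1/5}+b^{1/5}$. The sum of either term over $n\in I$ is at most
$$\sum_{m\le2\sqrt N}m^{1/5}\left(\frac{\#I}{m^2}+1\right)\ll\#I+N^{3/5}\ll\#I.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
By \eqref{conductor} and \eqref{defY},
$$\Av\left|L(\tfrac12+it,n^2-4)\right|\ll(B\log\LL)^{1/2}\Av\left(\tau(\ell)^4e^{Y(n)}\right).$$
By H\"older's inequality and Lemmas \ref{exponential} and \ref{squares}, the last average is $\ll(\LL B)^{r^2/4}$. Since $r^2<2$ and $r^2=1+O(\eps)$, the whole expression is $\ll B\LL^{1/4+O(\eps)}$. Finally, \eqref{zeta} gives $B/|\zeta(1+2it)|\ll\log^2(2+|t|)$.
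\end{proof}

\begin{corollary}\label{unsmooth}
For $Q\ge1$ and $N^{3/5}\le U\le N/4$ we have:
\begin{align}
R(Q)-\Sigma(Q,U)&\ll UQ^{-1/2}\LL^{1/4+\eps},\label{difference}\\
R(Q)&\ll NQ^{-1/2}\LL^{1/4+\eps}.\label{large}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{Mellin}, Proposition \ref{moment} and the rapid decay of $\tilde V$,
$$\sum_{n\in I}\Biggl|\sum_q\frac{\nu_q(n)}qV\left(\frac qQ\right)\Biggr|\ll\#I\cdot Q^{-1/2}\LL^{1/4+\eps}.$$
The function $w_U$ differs from the characteristic function of $(N/2,N]$ by at most $1$, and only within distance $U$ of the two endpoints. This gives \eqref{difference}. For \eqref{large} we take $I=(N/2,N]\cap\Z$, and note that the mean values contribute $O(N/Q)$ to $R(Q)$.
\end{proof}

\section{The Kuznetsov side with oscillating test functions.}\label{sec:Kuznetsov}

\subsection{The trace formula} Let $(u_j)_j$ be an orthonormal basis of Hecke--Maass cusp forms for $\PSL_2(\Z)$, with Laplace eigenvalues $\frac14+t_j^2$ and Hecke eigenvalues $\lambda_j(m)$. It is classical that the $t_j$ are real and can be taken $>1$. Let $\alpha_j=|\varrho_j(1)|^2/\cosh\pi t_j$, where $\varrho_j(1)$ is the first Fourier coefficient of $u_j$, and let $\lambda(m,t)=\sum_{ab=m}(a/b)^{it}$. For $f\in C_c^\infty(0,\infty)$ we set
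$$f^+(t)=\frac{\pi i}{2\sinh\pi t}\int_0^\infty\left(J_{2it}(x)-J_{-2it}(x)\right)f(x)\frac{dx}x.$$
The Kuznetsov formula \cite{Ku2}, \cite[Theorem 16.5]{IK} reads, for $m\ge1$:
\begin{multline}\label{Kuznetsov}
\sum_q\frac{S(m,1;q)}qf\left(\frac{4\pi\sqrt m}q\right)=\sum_j\alpha_j\lambda_j(m)f^+(t_j)\\
+\frac1\pi\int_{-\infty}^\infty\frac{\lambda(m,t)}{|\zeta(1+2it)|^2}f^+(t)\,dt+\mathcal H(m,f).
\end{multline}
Here $\mathcal H(m,f)$ is the contribution of holomorphic cusp forms. All we need about it is the following consequence of Deligne's bound and the Petersson formula:
\begin{equation}\label{holomorphic}
\mathcal H(m,f)\ll\tau(m)\sum_{k\ge12,\ k\ \mathrm{even}}k\int_0^\infty|J_{k-1}(x)f(x)|\frac{dx}x.
\end{equation}

We will also use the spectral large sieve \cite[Theorem 2]{DI}: for $K\ge1$, $M\ge\frac12$ and arbitrary complex numbers $b_m$,
\begin{equation}\label{sieve}
\sum_{t_j\le K}\alpha_j\Biggl|\sum_{M<m\le2M}b_m\lambda_j(m)\Biggr|^2\ll\left(K^2+M^{1+\eps}\right)\sum_m|b_m|^2.
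\end{equation}
In particular, $\sum_{t_j\le K}\alpha_j\ll K^2$.

\subsection{Bessel transforms} In this subsection $G$ is a smooth function supported in $[1,100]$, and $\|G\|=\max_{0\le j\le3}\sup|G^{(j)}|$. For $0<y\le1$ and real $T$ we consider the test function
\begin{equation}\label{test}
f(x)=G(x/y)\,e^{iTx/y}.
\end{equation}

\begin{lemma}\label{Bessel}
For real $t\ne0$ we have:
$$f^+(t)\ll\frac{\|G\|}{|t|}\left(1+\frac{|t|}{1+|T|}\right)^{-2}.$$
\end{lemma}

\begin{proof}
We insert the power series
$$J_{2it}(x)=\sum_{m\ge0}\frac{(-1)^m(x/2)^{2m+2it}}{m!\,\Gamma(m+1+2it)},$$
and use $|\Gamma(m+1+2it)|\ge m!\,|\Gamma(1+2it)|$ and $|\Gamma(1+2it)|^2=2\pi t/\sinh2\pi t$. As $y\le1$, this gives
$$f^+(t)\ll\left(\frac1{|t|}+\frac1{|t|^{1/2}}\right)\sum_{m\ge0}\frac1{m!^2}\max_\pm\left|\int G(u)u^{2m-1}e^{i(Tu\pm2t\log u)}du\right|.$$
The second derivative of the phase is $\asymp|t|$. Hence the integral is $\ll C^m\|G\|\min(1,|t|^{-1/2})$, with $C$ absolute. This proves the lemma for $|t|\le100(1+|T|)$. For larger $|t|$ the first derivative of the phase is $\asymp|t|$, and three integrations by parts bound the integral by $O(C^m\|G\|\,|t|^{-3})$.
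\end{proof}

\begin{lemma}\label{average}
Let $f$ be as in \eqref{test}, with $|T|\le N$, and let $1\le H\le N^2$. For any complex numbers $c_h$ with $|c_h|\le1/h$ we have:
$$\sum_{H\le h<2H}c_h\sum_q\frac{S(h^2,1;q)}qf\left(\frac{4\pi h}q\right)\ll\|G\|\left(\frac{|T|}{H^{1/2}}+H^{1/2}N^\eps\right).$$
\end{lemma}

\begin{proof}
We may assume that $\|G\|=1$, and we apply \eqref{Kuznetsov} with $m=h^2$. Since $|J_{k-1}(x)|\le(x/2)^{k-1}/(k-1)!$, the holomorphic term is $O(\tau(h^2))$ by \eqref{holomorphic}. By Lemma \ref{Bessel} and \eqref{zeta}, the integral over $t$ is $O(\tau(h^2)\LL^3)$. After summation over $h$, these two contribute $O(N^\eps)$.

For the cusp forms, the Cauchy--Schwarz inequality and \eqref{sieve} give
$$\sum_{K\le t_j<2K}\alpha_j\Biggl|\sum_{H\le h<2H}c_h\lambda_j(h^2)\Biggr|\ll K\left(K+H^{1+\eps}\right)H^{-1/2}.$$
By Lemma \ref{Bessel} their total contribution is therefore
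$$\ll\sum_K\left(1+\frac K{1+|T|}\right)^{-2}\frac{K+H^{1+\eps}}{H^{1/2}}\ll\frac{1+|T|}{H^{1/2}}+H^{1/2+\eps}\LL.$$
As $\eps$ is arbitrary, this proves the lemma.
\end{proof}

\subsection{The spectral estimate}

\begin{proposition}\label{spectral}
If $N^{3/5}\le U\le N/4$ and $U\le Q\le N^{3/2}$, then:
$$\Sigma(Q,U)\ll\frac N{(QU)^{1/2}}+\left(\frac QU\right)^{1/2}N^\eps.$$
\end{proposition}

\begin{proof}
We divide the sum \eqref{dual} into the ranges $H\le h<2H$. Using $|S(h^2,1;q)|\le q$ and $\hat\omega(\xi)\ll|\xi|^{-3}$, we see that the ranges with $H>Q$ together contribute $O(Q/U^3)=O(1)$.

Let $H\le Q$, and put $y=H/Q$, $x=4\pi h/q$ and $u=x/y$. In the nonzero terms we have $u\in[2\pi,16\pi]$. So we may insert a factor $W(u)$, where $W$ is a fixed smooth function, supported in $[1,100]$ and equal to $1$ on $[2\pi,16\pi]$. Having done so, we separate $h$ from $u$ by Mellin inversion:
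$$V\left(\frac qQ\right)=\frac1{2\pi}\int_{-\infty}^\infty\tilde V(i\theta)\left(\frac{4\pi h}H\right)^{-i\theta}u^{i\theta}\,d\theta.$$
The two sines in \eqref{dual} are linear combinations of the four functions $e^{iTu}$ with $T=\pm Ny/2,\pm Ny/4$. For each $\theta$ and $T$ we are thus left with a sum as in Lemma \ref{average}, where
$$c_h=\frac1h\left(\frac{4\pi h}H\right)^{-i\theta},\qquad G(u)=W(u)\,u^{i\theta}\,\hat\omega\left(\frac{Uyu}{4\pi}\right).$$
Since $\hat\omega$ is a Schwartz function, $\|G\|\ll(1+|\theta|)^3(1+Uy)^{-2}$. Integrating over $\theta$, we find that the range $H\le h<2H$ contributes
$$\ll\left(1+\frac{UH}Q\right)^{-2}H^{1/2}\left(\frac NQ+N^\eps\right).$$
The sum of this over $H$ is $\ll(Q/U)^{1/2}(N/Q+N^\eps)$.
\end{proof}

\subsection{The estimate by absolute values}

\begin{proposition}\label{absolute}
If $N^{3/5}\le U\le N/4$ and $U\le Q\le N$, then:
$$\Sigma(Q,U)\ll Q^{1/2}\LL^{-\beta+\eps}\log(2Q/U).$$
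\end{proposition}

\begin{proof}
By Proposition \ref{FM} of the appendix, the sum over $q$ in \eqref{dual} is
$$\ll\left(1+\frac{Uh}Q\right)^{-1}Q^{1/2}\LL^{-\beta+\eps},$$
uniformly in $h$. Now divide by $h$ and sum.
\end{proof}

\section{The error term.}\label{sec:error}

\subsection{Combining the estimates}

\begin{proposition}\label{meanvalue}
We have:
$$\sum_{N/2<n\le N}L(1,n^2-4)=\frac N2+O\left(N^{1/3}\LL^{-\kappa+\eps}\right).$$
\end{proposition}

\begin{proof}
By \eqref{decomposition} we have to bound $\sum_QR(Q)$. We set
$$Q_0=N^{2/3}\LL^{\beta+1/12},\qquad U_0=N^{2/3}\LL^{-1/6},$$
so that
\begin{equation}\label{balance}
Q_0^{1/2}\LL^{-\beta}=\frac{U_0\LL^{1/4}}{Q_0^{1/2}}=\frac N{(Q_0U_0)^{1/2}}=N^{1/3}\LL^{-\kappa},
\end{equation}
and we distinguish four ranges.

\begin{enumerate}
\item $Q\le N^{2/3}\LL^{-6}$. By Lemma \ref{small}, these $Q$ contribute $O(N^{1/3}\LL^{-1})$.

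\item $N^{2/3}\LL^{-6}<Q\le Q_0$. We take $U=Q/\LL$. By \eqref{difference} and Proposition \ref{absolute},
$$R(Q)\ll Q^{1/2}\LL^{-3/4+\eps}+Q^{1/2}\LL^{-\beta+\eps}\log\LL.$$
The sum over this range is $\ll Q_0^{1/2}\LL^{-\beta+2\eps}$.

\item $Q_0<Q\le N^{3/2}$. We take $U=U_0(Q/Q_0)^{1/4}$. Then $N^{3/5}\le U\le N^{7/8}$ and $1\le Q/U\le N^{5/8}\LL$. By \eqref{difference} and Proposition \ref{spectral},
$$R(Q)\ll\frac{U_0\LL^{1/4+\eps}}{Q_0^{1/2}}\left(\frac{Q_0}Q\right)^{1/4}+\frac N{(Q_0U_0)^{1/2}}\left(\frac{Q_0}Q\right)^{5/8}+N^{5/16+2\eps}.$$
The first two terms form convergent geometric series. The third occurs $O(\LL)$ times, and $\frac5{16}<\frac13$.

\item $Q>N^{3/2}$. By \eqref{large}, these $Q$ contribute $O(N^{1/4}\LL)$.
\end{enumerate}
In view of \eqref{balance}, and since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Closed geodesics and class numbers}

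\begin{theorem}\label{main}
For every $\eps>0$ and $X\ge2$ we have:
$$\Psi(X)=X+O\left(X^{2/3}(\log X)^{-\kappa+\eps}\right).$$
\end{theorem}

\begin{proof}
We apply Proposition \ref{meanvalue} to $N,N/2,N/4,\dots$, until a bounded value is reached, and add. This gives
$$\sum_{3\le n\le N}L(1,n^2-4)=N+O\left(N^{1/3}\LL^{-\kappa+\eps}\right).$$
Since $\sqrt{n^2-4}=n+O(1/n)$, partial summation yields
$$2\sum_{3\le n\le N}\sqrt{n^2-4}\,L(1,n^2-4)=N^2+O\left(N^{4/3}\LL^{-\kappa+\eps}\right).$$
For $N=X^{1/2}+X^{-1/2}$ the left hand side is $\Psi(X)$, by \eqref{KB}, and $N^2=X+O(1)$.
\end{proof}

\begin{corollary}\label{classnumbers}
The number of primitive hyperbolic classes of norm at most $X$ is $\li(X)+O\left(X^{2/3}(\log X)^{-31/30}\right)$. Equivalently:
$$\sum_{\epsilon_d\le x}h(d)=\li(x^2)+O\left(x^{4/3}(\log x)^{-31/30}\right).$$
\end{corollary}

\begin{proof}
The imprimitive classes contribute $O(X^{1/2})$ to $\Psi(X)$. As $\kappa>\frac1{30}$, the first statement follows from Theorem \ref{main} by partial summation. The norms of the primitive classes are the numbers $\epsilon_d^2$, each discriminant $d$ accounting for $h(d)$ classes \cite{Sa}, and this gives the second.
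\end{proof}

\appendix

\section{Absolute values of Kloosterman sums}\label{app:absolute}

\subsection{} For a fixed first argument, the estimate below is due to Fouvry and Michel \cite{FM}. We need it uniformly in that argument and for all moduli. The proof is that of \cite[\S2]{KS}, with the changes that this requires.

\begin{proposition}\label{FM}
Uniformly for all integers $h\ge1$ and all real $x\ge2$:
$$\sum_{q\le x}\frac{|S(h^2,1;q)|}{q^{1/2}}\ll x(\log x)^{-\beta+\eps}.$$
\end{proposition}

\subsection{Local averages} Write $\mathcal K(a;q)=q^{-1/2}S(a,1;q)$. For coprime $r,s$ we have
\begin{equation}\label{twisted}
\mathcal K(a;rs)=\mathcal K(a\bar r^2;s)\,\mathcal K(a\bar s^2;r).
\end{equation}
It follows that the function
$$g(s)=\frac1{\varphi(s)}\sum_{b\in(\Z/s\Z)^\times}\left|\mathcal K(h^2b^2;s)\right|$$
is multiplicative. By Weil's bound, $g(p^j)\le j+1$. If $p\mid h$ then $g(p)=p^{-1/2}$. If $p\nmid h$ then $g(p)$ is the average of $|\mathcal K(b^2;p)|$ over the units $b$, and does not depend on $h$.

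By the vertical Sato--Tate law of Katz \cite[Chapters 11, 13]{Ka}, the numbers $\mathcal K(b^2;p)=2\cos\theta_{b,p}$ become equidistributed, as $p\to\infty$, for the measure $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. (The restriction to squares, which also occurs in \cite{FM}, is harmless: the monodromy group $\SL_2$ of the Kloosterman sheaf is connected, so it is not changed by pullback along $b\mapsto b^2$.) The mean of $|2\cos\theta|$ for this measure is $\frac8{3\pi}=1-\beta$. Hence $g(p)\le1-\beta+\eps$ for $p\ge p_0(\eps)$, and, uniformly in $h$:
\begin{equation}\label{gsum}
\sum_{s\le x}\frac{g(s)}s\le\prod_{p\le x}\left(1+\frac{g(p)}p+O\left(\frac1{p^2}\right)\right)\ll(\log x)^{1-\beta+\eps}.
\end{equation}

\subsection{Small and large primes}

\begin{proof}[Proof of Proposition \ref{FM}]
We may assume that $x$ is large. Let $z=x^{1/(21\log\log x)}$, and factor each $q\le x$ as $q=rs$, where the prime factors of $s$ are $\le z$ and those of $r$ are $>z$. By \eqref{twisted} and Weil's bound,
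$$|\mathcal K(h^2;q)|\le\tau(r)\,|\mathcal K(h^2\bar r^2;s)|.$$

Consider first the terms with $s\le x^{1/3}$. We apply Shiu's theorem \cite[Theorem 1]{Sh} in the following form: if $F$ is multiplicative, $0\le F\le\tau$, $y\ge2$, $s\le y^{1/2}$ and $(b,s)=1$, then
$$\sum_{\substack{r\le y\\ r\equiv b\ (s)}}F(r)\ll\frac y{\varphi(s)\log y}\exp\Biggl(\sum_{p\le y}\frac{F(p)}p\Biggr),$$
with an absolute implied constant. We take $y=x/s$, and for $F$ the restriction of $\tau$ to the integers without prime factors $\le z$. The exponential is then $O((\log\log x)^2)$. Summing over the classes $b$ of $r$ modulo $s$, we see that these terms contribute
$$\ll\frac{x(\log\log x)^2}{\log x}\sum_{s\le x^{1/3}}\frac{g(s)}s,$$
which is $\ll x(\log x)^{-\beta+2\eps}$ by \eqref{gsum}.

For the terms with $s>x^{1/3}$ we use Rankin's trick. Let $\eta=1/\log z$, so that $p^\eta\le e$ for $p\le z$ and $x^{-\eta/3}=(\log x)^{-7}$. These terms contribute at most
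\begin{align*}
\sum_{q\le x}\tau(q)\,\frac xq\left(\frac s{x^{1/3}}\right)^\eta
&\le\frac x{(\log x)^7}\prod_{p\le z}\left(1-\frac{p^\eta}p\right)^{-2}\prod_{z<p\le x}\left(1-\frac1p\right)^{-2}\\
&\ll x(\log x)^{2e-7}\ll\frac x{\log x}.\qedhere
\end{align*}
\end{proof}

\end{document}
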